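\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Int{\operatorname{Int}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\BiGal{\operatorname{BiGal}}
\newcommand{\ot}{\otimes}
\newcommand{\com}{\Delta}
\newcommand{\g}{\mathfrak g}
\newcommand{\lgot}{\mathfrak l}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\HZ}{\mathcal{HZ}}
\newcommand{\CC}{\mathbb C}
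\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\Oe}{\mathcal O_{\epsilon}(G)}
\newcommand{\Ol}{\mathcal O_{\epsilon}(L)}
\newcommand{\uu}{\mathbf u}
\newcommand{\qe}{\mathbf u_{\epsilon}(\mathfrak g)}
\newcommand{\hG}{\widehat G}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}

\begin{document}

\title[Central extensions of finite quantum groups]
{The classification of central extensions of finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple algebraic group and $\epsilon$ a
root of 1 of odd order $\ell\geq3$, prime to 3 in type $G_2$. We solve
the isomorphism problem for all Hopf algebra quotients of $\Oe$. We
then classify, as abstract Hopf algebras, all central extensions of
the dual of the small quantum group $\qe$ by an algebraic group. To do
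so we compute the group of tensor autoequivalences of $\Rep\qe$ for
every such $\ell$. Finally, we find the exact number of parameters in
the resulting families of finite-dimensional Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

Extensions are one of the few known sources of finite-dimensional Hopf
algebras that are not semisimple, pointed or dual to pointed. Any
supply of extensions raises two questions: which of them are isomorphic
as abstract Hopf algebras, and whether there are others with the same
kernel and quotient. We answer both for the central extensions attached
to quantum groups at odd roots of 1.

\smallbreak Fix a simply connected simple complex algebraic group $G$,
with Lie algebra $\g$, maximal torus $T$, center $Z(G)$ and group of
diagram automorphisms $D$. Let $\epsilon$ be a root of 1 of odd order
$\ell\geq 3$, prime to 3 in type $G_2$. There is a central exact
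sequence
\begin{equation}\label{eq:frob}
1\to\Oc(G)\to\Oe\to\qe^*\to1.
\end{equation}
The Hopf algebra quotients of $\Oe$ were described by Andruskiewitsch
and Garc\'\i a \cite{AG1}, after work of M\"uller on $SL_N$
\cite{Mu2}; see \cite{GV} for $SL_2$ at even orders. In \cite{AG2}
they studied when two quotients are isomorphic. Their method needs a
lifting property for automorphisms, which they left open in general.
They obtained invariants of arbitrary quotients. Under a coprimality
hypothesis on $\ell$, they also stated a criterion for the quotients
$A_\sigma=\Oe\ot_{\Oc(G)}\Oc(\Ga)$ given by embeddings
$\sigma:\Ga\to G$, and exhibited infinite families of a fixed dimension.

\smallbreak Our first main result, Theorem \ref{teo:iso}, decides when
any two quotients are isomorphic. It has no further hypothesis, and the
two quotients may come from different groups and different roots of 1.
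The lifting property of \cite{AG2} turns out to fail in general. We get
around this in Section \ref{sec:central}, where a central extension is
recovered from the bi-Galois objects that occur as its fibers. For the
$A_\sigma$ the answer differs from \cite[Thm.~4.14]{AG2}, whose
condition is not sufficient; see Corollary \ref{cor:sigma} and Remark
\ref{obs:compare}.

To go from quotients of $\Oe$ to arbitrary extensions of $\qe^*$ one
must know all bi-Galois objects of $\qe^*$. Our second main result,
Theorem \ref{teo:bigal}, is that for every $\ell$ as above
\begin{equation}\label{eq:bigal}
\BiGal(\qe^*)\simeq\Aut^{\ot}(\Rep\qe)\simeq
\bigl(G/Z(G)^{\ell}\bigr)\rtimes D,
\end{equation}
where $Z(G)^\ell$ is the group of $\ell$-th powers in $Z(G)$. The
action of $G$ goes back to Arkhipov and Gaitsgory \cite{ArG}. Bichon
\cite{Bi} proved \eqref{eq:bigal} for $\mathfrak{sl}_2$. Davydov,
Etingof and Nikshych \cite{DEN} proved it when $\ell$ is prime to
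$|Z(G)|$ and either $\ell$ is sufficiently large, or $G$ is classical
of matrix size $N<\ell$. For the other $\ell$ prime to $|Z(G)|$ they
showed that the adjoint group has finite index; see also the recent
paper \cite{SY}. We remove both restrictions on $\ell$. From
\cite{DEN} we take the algebraic structure on the left-hand side and
the plan of finding its identity component first. The new step,
Proposition \ref{prop:key}, does not use braidings or specialization
from generic $q$.

\smallbreak Together these results classify all central extensions of
$\qe^*$ by an algebraic group $\Ga$, see Theorem \ref{teo:all}. If
$\ell$ is prime to $|Z(G)|$, then every extension
$1\to\Oc(\Ga)\to A\to\qe^*\to1$ is central, and the isomorphism classes
of the Hopf algebras $A$ are in bijection with
$$
\Hom(\Ga,\Aut\g)\big/\bigl(\Aut\Ga\times(\Ad T\rtimes D)\bigr).
$$
In Theorem \ref{teo:families} we deduce that an extension by a finite
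group $\Ga$ acting non-trivially on $\g$ moves, under conjugation, in a
family with exactly $\dim\g-\dim\g^\Ga-\operatorname{rk}\g>0$
parameters. This sharpens \cite[Thm.~4.17]{AG2}. We do not treat even
$\ell$, nor non-central extensions when $\gcd(\ell,|Z(G)|)>1$.

\subsection{Conventions}\label{conv}
We work over $\CC$. Algebraic groups are affine, and antipodes are
bijective. A character of an algebra is an algebra map to $\CC$. The
Hopf center $\HZ(A)$ is the largest central Hopf subalgebra of $A$.
References to \cite{AG2} follow the arXiv version.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\varpi_i$ the
fundamental weights, $(a_{ij})$ the Cartan matrix, and $Q\subseteq P$
the root and weight lattices. Short roots have squared length 2. Put
$q_i=\epsilon^{(\alpha_i,\alpha_i)/2}$, a root of 1 of order $\ell$.
Let $U_\epsilon(\g)$ be Lusztig's algebra with divided powers, with
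$K_i^\ell=1$ and
\begin{gather*}
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\quad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\com E_i=E_i\ot1+K_i\ot E_i,\qquad \com F_i=F_i\ot K_i^{-1}+1\ot F_i .
\end{gather*}
The algebra $\Oe$ is spanned by the matrix coefficients of the
finite-dimensional modules of type 1, and $\uu=\qe$ is generated by the
$E_i,F_i,K_i$. Besides \eqref{eq:frob}, for which see \cite{DL,BG}, we
use the following facts.

\begin{enumerate}
\item[(Q1)] \cite[Thm.~10.8]{DL} The group of characters of $\Oe$ is
$T$, where $t$ acts on vectors of weight $\lambda$ by $\lambda(t)$. The
restriction of $t$ to $\Oc(G)$ is the point $t^\ell$.
\item[(Q2)] \cite{Lu,Mu1,AS} The Hopf algebra $\uu$ is pointed, of
dimension $\ell^{\dim\g}$. Its group of group-likes is
$\langle K_i\rangle\simeq Q/\ell Q$, with character group
$\Lambda=P/\ell P$. It has a triangular decomposition whose outer
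factors $\uu^\pm$ are Nichols algebras. The solutions of
$\com x=x\ot1+K\ot x$, for $K$ group-like, are spanned by $1-K$
together with $E_i$ and $F_iK_i$ if $K=K_i$.
\end{enumerate}

\section{Central extensions of Hopf algebras}\label{sec:central}

\subsection{Preliminaries}
In this section $H$ is a finite-dimensional Hopf algebra. We recall
some facts on $H$-bi-Galois objects from \cite{Sch}; they are collected
in \cite[\S2.2]{Bi}.

\begin{enumerate}
\item[(B1)] A bi-Galois object has dimension $\dim H$. A bicolinear
algebra map between two of them is an isomorphism.
\item[(B2)] The isomorphism classes form a group $\BiGal(H)$ under
$\square_H$. The rule $R\mapsto R\,\square_H-$ identifies it with the
group of classes of tensor autoequivalences of the category of
finite-dimensional left $H$-comodules.
\item[(B3)] A bi-Galois object has a character if and only if it is
isomorphic to $H$ with one coaction twisted by a Hopf algebra
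automorphism.
\end{enumerate}

An \emph{extension of $H$ by} an algebraic group $\Ga$ is an exact
sequence
$$1\to\Oc(\Ga)\to A\xrightarrow{\pi}H\to1.$$
That is, $\pi$ is onto, $\Ker\pi=A\Oc(\Ga)^+$ and
$\Oc(\Ga)=A^{\co\pi}={}^{\co\pi}A$. It is \emph{central} if $\Oc(\Ga)$
is central in $A$. An \emph{isomorphism of extensions} is a Hopf
algebra isomorphism commuting with the maps to $H$.

Let $A$ be a central extension. By \cite[Thm.~1.7]{KT}, it is
$H$-Galois on both sides and finitely generated projective over
$\Oc(\Ga)$. We regard $A$ as a vector bundle on $\Ga$. Its fibers
$A_\gamma=A/\mathfrak m_\gamma A$ are bi-Galois objects, and $A_1=H$.
By (B1) the coproduct induces isomorphisms
$$\com_{\gamma,\gamma'}:A_{\gamma\gamma'}\to A_\gamma\,\square_H\,A_{\gamma'}.$$
Thus $\gamma\mapsto[A_\gamma]$ is a homomorphism $\Ga\to\BiGal(H)$;
compare \cite[\S2]{Bi}.

\begin{lema}\label{lema:basic}
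Let $A$ be a central extension of $H$ by $\Ga$.
\begin{enumerate}
\item[$(a)$] A Hopf subalgebra $B\supseteq\Oc(\Ga)$ with $\pi(B)=H$ is
equal to $A$.
\item[$(b)$] The Hopf algebra quotients of $A$ through which $\pi$
factors are the restrictions $A\ot_{\Oc(\Ga)}\Oc(\Ga')$ to the closed
subgroups $\Ga'\subseteq\Ga$.
\item[$(c)$] If $\HZ(H)=\CC$, then $\HZ(A)=\Oc(\Ga)$.
\end{enumerate}
\end{lema}

\begin{proof}
If $S\neq0$ is a finite-dimensional $H$-comodule algebra whose canonical
map $S\ot S\to S\ot H$ is onto, then $\dim S\geq\dim H$.

$(a)$ The canonical map of $B$ is onto, hence so is that of its image
in $A_\gamma$. So this image is $A_\gamma$ for all $\gamma$, and
Nakayama's lemma applies.

$(b)$ Let $\mathcal I\subseteq\Ker\pi$ be a Hopf ideal. After
restricting to the subgroup defined by $\mathcal I\cap\Oc(\Ga)$, we may
assume that this intersection is zero. Then $A/\mathcal I$ is a
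faithful finitely generated $\Oc(\Ga)$-module, so its fibers are
non-zero. They are quotient comodule algebras of the $A_\gamma$, hence
equal to them by the first remark. So $\mathcal I$ vanishes in every
fiber, and $\mathcal I=0$.

$(c)$ We have $\pi(\HZ(A))\subseteq\HZ(H)=\CC$, whence
$\HZ(A)\subseteq A^{\co\pi}$.
\end{proof}

\subsection{Extension data}
Fix a central extension $\Oc$ of $H$ by an algebraic group $L$. For a
character $z$ of $\Oc$, let $\partial z\in L$ be its restriction to
$\Oc(L)$, and put $r_z=(\id\ot z)\com$ and $l_z=(z\ot\id)\com$. The
characters with $\pi r_z=\pi l_z$ form a group $Z$. For $z\in Z$ both
$r_z$ and $l_z$ are $H$-bicolinear. We call $\Oc$ a \emph{model} if $Z$
is finite, and we assume this from now on.

\begin{lema}\label{lema:fibers}
The isomorphisms of bi-Galois objects $\Oc_{g'}\to\Oc_g$ correspond
bijectively to the $z\in Z$ with $g'=g\,\partial z$, through
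$z\mapsto r_z$. They also correspond to the $z\in Z$ with
$g'=(\partial z)g$, through $z\mapsto l_z$.
\end{lema}

\begin{proof}
Let $\iota:\Oc_{g'}\to\Oc_1=H$ be an isomorphism and
$z=\varepsilon\iota$. Then $\partial z=g'$. Colinearity on the two
sides gives $\iota=\pi r_z=\pi l_z$. This settles the case $g=1$. For
general $g$, apply the equivalence $\Oc_g\,\square_H-$ and use
$\com r_z=(\id\ot r_z)\com$. The statement on $l_z$ is symmetric.
\end{proof}

Consequently, for $g\in L$ and $z\in Z$ there is a unique ${}^gz\in Z$
such that $l_{{}^gz}=r_z$ as maps $\Oc_{g\partial z}\to\Oc_g$.

\begin{definition}\label{def:datum}
An \emph{extension datum} for $\Oc$ is a triple
$\E=(\Sigma,\kappa,\varphi)$. Here $\Sigma$ is an algebraic group,
$\kappa:Z\to\Sigma$ is an injective homomorphism and
$\varphi:\Sigma\to L$ is a homomorphism of algebraic groups, subject to
$$\varphi\kappa=\partial,\qquad
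e\,\kappa(z)\,e^{-1}=\kappa({}^{\varphi(e)}z)\quad(e\in\Sigma,\ z\in Z).$$
An isomorphism $\E\to\E'$ is an isomorphism $\theta:\Sigma\to\Sigma'$
with $\theta\kappa=\kappa'$ and $\varphi'\theta=\varphi$.
\end{definition}

Such triples are instances of the butterflies with which Noohi
\cite{No} describes weak maps into a crossed module, here
$\partial:Z\to L$.

Given $\E$, put $\Ga=\Sigma/\kappa(Z)$ and
$B=\Oc\ot_{\Oc(L)}\Oc(\Sigma)$. Then $B$ is a central extension of $H$
by $\Sigma$. Its elements are the regular sections
$e\mapsto b(e)\in\Oc_{\varphi(e)}$. Define
\begin{equation}\label{eq:AE}
A(\E)=\{b\in B:\ b(e)=r_z\,b(e\kappa(z))\text{ for all }e\in\Sigma,\ z\in Z\}.
\end{equation}
This is the algebra of invariants under right translation by the
characters $z\ot\kappa(z)$ of $B$. By Definition \ref{def:datum} the
condition in \eqref{eq:AE} is equivalent to
$b(e)=l_z\,b(\kappa(z)e)$ for all $e,z$, that is, to invariance under
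left translation. Hence $A(\E)$ is a Hopf subalgebra of $B$. The finite
group $Z$ acts freely on $\Sigma$, so Galois descent gives
$B=A(\E)\ot_{\Oc(\Ga)}\Oc(\Sigma)$. It follows that $A(\E)$ is a
central extension of $H$ by $\Ga$, and that evaluation at $e$ is an
isomorphism $\mathrm{ev}_e:A(\E)_{\bar e}\to\Oc_{\varphi(e)}$, where
$\bar e\in\Ga$ is the class of $e$.

\begin{theorem}\label{teo:data}
The rule $\E\mapsto A(\E)$ is a bijection between isomorphism classes of
\begin{enumerate}
\item[$(a)$] extension data for $\Oc$;
\item[$(b)$] central extensions of $H$ by algebraic groups, in which
every fiber is isomorphic to some fiber of $\Oc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be as in $(b)$, with group $\Ga$. Set
$$\Sigma(A)=\{(\gamma,g,\iota):\ \gamma\in\Ga,\ g\in L,\
\iota:\Oc_g\to A_\gamma\text{ a bicolinear algebra map}\}.$$
This is a closed subset of a vector bundle over $\Ga\times L$, hence an
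affine variety. Define the product of $(\gamma,g,\iota)$ and
$(\gamma',g',\iota')$ to be $(\gamma\gamma',gg',\iota'')$, where
\begin{equation}\label{eq:product}
\com_{\gamma,\gamma'}\,\iota''=(\iota\ot\iota')\,\com_{g,g'}.
\end{equation}
The product is a morphism of varieties, because the
$\com_{\gamma,\gamma'}$ form a fiberwise injective map of vector
bundles. It is associative, with unit $(1,1,\id)$. Put
$\varphi(\gamma,g,\iota)=g$ and $\kappa(z)=(1,\partial z,\pi r_z)$. For
$e=(\gamma,g,\iota)$ we have
$$e\,\kappa(z)=(\gamma,\,g\,\partial z,\,\iota r_z),\qquad
\kappa(z)\,e=(\gamma,\,(\partial z)g,\,\iota l_z).$$
The projection $\Sigma(A)\to\Ga$ is onto by hypothesis. By Lemma
\ref{lema:fibers} its fibers are the cosets $e\,\kappa(Z)$. So every
element of the algebraic monoid $\Sigma(A)$ is invertible, and
$\Sigma(A)$ is an algebraic group. The two formulas above show that
$\E(A)=(\Sigma(A),\kappa,\varphi)$ is an extension datum. Isomorphic
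extensions clearly have isomorphic data.

To $a\in A$ attach the section
$(\gamma,g,\iota)\mapsto\iota^{-1}(a_\gamma)$. It satisfies
\eqref{eq:AE}. By \eqref{eq:product} we obtain a Hopf algebra map
$A\to A(\E(A))$ commuting with the maps to $H$. It is bijective on
every fiber, hence bijective.

Conversely, let $A=A(\E)$. Then
$e\mapsto(\bar e,\varphi(e),\mathrm{ev}_e^{-1})$ is a homomorphism of
algebraic groups $\Sigma\to\Sigma(A)$. It is compatible with $\kappa$
and $\varphi$, and induces the identity of $\Ga$. So it is an
isomorphism of data.
\end{proof}

\subsection{Isomorphisms}
Let $\Oc$ and $\Oc'$ be models whose quotients $H$ and $H'$ have trivial
Hopf centers. By Lemma \ref{lema:basic} $(c)$, a Hopf algebra
isomorphism $\Psi:\Oc'\to\Oc$ induces an isomorphism
$\overline\Psi:H'\to H$. By transposition it induces isomorphisms
$L\to L'$ and $Z\to Z'$, both denoted by $\psi$.

\begin{theorem}\label{teo:general}
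Let $\E$ and $\E'$ be extension data for $\Oc$ and $\Oc'$. There is a
Hopf algebra isomorphism $A(\E')\to A(\E)$ inducing $\overline\Psi$ if
and only if there is an isomorphism $\theta:\Sigma\to\Sigma'$ with
\begin{equation}\label{eq:theta}
\theta\kappa=\kappa'\psi,\qquad\varphi'\theta=\psi\varphi.
\end{equation}
Suppose that every isomorphism $H'\to H$ is induced by a member of a
set $\mathcal L$ of isomorphisms $\Oc'\to\Oc$. Then $A(\E)\simeq A(\E')$
as Hopf algebras if and only if \eqref{eq:theta} has a solution for
some $\Psi\in\mathcal L$.
\end{theorem}

\begin{proof}
The triple $\E''=(\Sigma',\kappa'\psi,\psi^{-1}\varphi')$ is a datum
for $\Oc$, and $\Psi\ot\id$ restricts to an isomorphism
$A(\E')\to A(\E'')$ inducing $\overline\Psi$. So an isomorphism as in
the first claim exists if and only if $A(\E'')$ and $A(\E)$ are
isomorphic extensions of $H$. By Theorem \ref{teo:data} this means
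\eqref{eq:theta}. For the second claim, any isomorphism
$A(\E')\to A(\E)$ induces an isomorphism $H'\to H$, by Lemma
\ref{lema:basic} $(c)$.
\end{proof}

This plays the role of \cite[Thm.~2.15]{AG2}. The gain is that
isomorphisms need only lift to a model, which we are free to choose.
The Hopf algebras being compared need not be quotients of it.

\section{Quotients of the quantized coordinate algebra $\Oe$}

Let $I_+,I_-\subseteq\{1,\dots,n\}$ and $I=I_+\cup I_-$. Let
$L\subseteq G$ be the connected subgroup whose Lie algebra $\lgot$ is
generated by $\operatorname{Lie}T$, the $e_i$ with $i\in I_+$ and the
$f_i$ with $i\in I_-$. Let $U_\epsilon(\lgot)$ be generated by the
Cartan part of $U_\epsilon(\g)$ and the divided powers of the
corresponding $E_i$ and $F_i$. Let $\uu_\epsilon(\lgot)$ be generated by
these $E_i,F_i$ and all the $K_i$. Finally, let $\Ol$ be the image of
$\Oe$ in $U_\epsilon(\lgot)^*$.

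The \emph{support} of a Hopf algebra quotient $\Oe/\mathcal I$ is the
pair $(I_+,I_-)$ given by $I_+=\{i:E_i(\mathcal I)=0\}$ and
$I_-=\{i:F_i(\mathcal I)=0\}$. We need two results of Andruskiewitsch
and Garc\'\i a.

\begin{theorem}\label{teo:AG}\cite[\S2.1 and \S3]{AG1}
\begin{enumerate}
\item[$(a)$] $\Ol$ is a central extension of $\uu_\epsilon(\lgot)^*$ by
$L$.
\item[$(b)$] Every quotient of $\Oe$ with support $(I_+,I_-)$ factors
through $\Ol$. \qed
\end{enumerate}
\end{theorem}

\subsection{The model}
Let $G_0$ be the derived group of the standard Levi subgroup attached
to $I$. It is a product of simply connected simple groups. Put
\begin{gather*}
T_0=T\cap G_0,\qquad L_0=L\cap G_0,\qquad Z_0=Z(G_0),\\
C=\{t\in T:\ \alpha_i(t)=1\text{ for all }i\in I\}.
\end{gather*}
Then $T=T_0C$ and $T_0\cap C=Z_0$. Let $\uu_0$ be generated by the
$K_i$ $(i\in I)$, the $E_i$ $(i\in I_+)$ and the $F_i$ $(i\in I_-)$.
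Define $U_\epsilon(\lgot_0)$ and $\Oc_0=\Oc_\epsilon(L_0)$ as above,
starting from $G_0$ with the parameters $q_i$, $i\in I$. Applying
Theorem \ref{teo:AG} $(a)$ to the simple factors of $G_0$, we see that
$\Oc_0$ is a central extension of $\uu_0^*$ by $L_0$.

\begin{lema}\label{lema:model}
$\Oc_0$ is a model, with $Z=Z_0$, $\partial z=z^\ell$ and ${}^gz=z$.
Moreover $\HZ(\uu_0^*)=\CC$.
\end{lema}

\begin{proof}
By (Q1) the characters of $\Oc_0$ form $T_0$. The condition
$\pi r_t=\pi l_t$ says that $t$ commutes with $\uu_0$, that is,
$t\in Z_0$. In that case $r_t=l_t$.

A central Hopf subalgebra of $\uu_0^*$ is dual to a quotient map $p$ of
$\uu_0$ with $p(x_{(1)})\ot x_{(2)}=p(x_{(2)})\ot x_{(1)}$ for all $x$.
For $x=E_i$ or $x=F_iK_i$ this reads
$p(x)\ot(1-K_i)=(1-p(K_i))\ot x$. So $p(x)=0$ and $p(K_i)=1$. Hence
$p=\varepsilon$.
\end{proof}

Consider a second quadruple $(G',\epsilon',I_+',I_-')$, and use primes
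for the objects attached to it.

\begin{definition}\label{def:signed}
A \emph{signed isomorphism} is an isomorphism of Dynkin diagrams
$p:I\to I'$ together with signs $s_i=\pm1$, constant on the connected
components of $I$, such that
$$q'_{p(i)}=q_i^{s_i},\qquad i\in I_\pm\iff p(i)\in I'_{\pm s_i}.$$
We identify it with the isomorphism $f:G_0\to G_0'$ that sends
$(e_i,f_i)$ to $(e'_{p(i)},f'_{p(i)})$ if $s_i=1$, and to
$(f'_{p(i)},e'_{p(i)})$ if $s_i=-1$. It maps $L_0$ onto $L_0'$.
\end{definition}

\begin{lema}\label{lema:lift}
For every signed isomorphism $f$ and $t\in T_0$ there is an isomorphism
$\Oc_0'\to\Oc_0$ whose transpose is $f\circ\Int(t^\ell)$ on $L_0$ and
$f$ on $Z_0$. These maps induce all Hopf algebra isomorphisms
$(\uu_0')^*\to\uu_0^*$.
\end{lema}

\begin{proof}
Send $K_i$ to $K'_{p(i)}$, and $(E_i,F_i)$ to
$$(E'_{p(i)},\,F'_{p(i)})\ \text{ if }s_i=1,\qquad
(F'_{p(i)}K'_{p(i)},\,(K'_{p(i)})^{-1}E'_{p(i)})\ \text{ if }s_i=-1.$$
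The second rule is the usual Hopf algebra isomorphism
$U_q\simeq U_{q^{-1}}$. It preserves Lusztig's form and negates
weights, and under the quantum Frobenius map it exchanges $e_i$ and
$f_i$. We obtain an isomorphism
$\phi_f:U_\epsilon(\lgot_0)\to U_{\epsilon'}(\lgot_0')$. The transpose
of $\phi_f\circ\Ad(t)$ has the stated properties.

Now let $\phi:\uu_0\to\uu_0'$ be any Hopf algebra isomorphism. Write
$X_i^+=E_i$ and $X_i^-=F_iK_i$. By (Q2), $\phi(K_i)=K'_{p(i)}$ for a
bijection $p:I\to I'$. Conjugation by $K_i$ acts on $1-K_i$, $X_i^+$
and $X_i^-$ with the distinct eigenvalues $1$, $q_i^2$ and $q_i^{-2}$.
So there is a sign $s_i$ such that $\phi$ sends each $X_i^\pm\in\uu_0$
to a multiple of $(X')_{p(i)}^{\pm s_i}$. Comparing eigenvalues of
$K_i$ we get
$$q_i^{a_{ij}}=y_{ij}^{\,s_j},\qquad\text{where }\
y_{ij}=(q'_{p(i)})^{a'_{p(i)p(j)}}.$$
For $i=j$ this gives $q'_{p(i)}=q_i^{s_i}$, as both orders are odd. In
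particular $\ell=\ell'$ unless $I=\emptyset$. Let $i\neq j$, so that
$0\leq-a_{ij}<\ell$. Both $q_i^{a_{ij}}$ and $y_{ij}$ are symmetric in
$i,j$, whence $y_{ij}^{s_i}=y_{ij}^{s_j}$. If $a_{ij}\neq0$, then
$y_{ij}\neq1$ has odd order, so $s_i=s_j$. In all cases we get
$a_{ij}\equiv a'_{p(i)p(j)}\pmod\ell$, and hence equality.

Thus $p$ and the $s_i$ define a signed isomorphism $f$. The automorphism
$\phi_f^{-1}\phi$ fixes the $K_i$ and rescales the $E_i$ and $F_i$.
When $i\in I_+\cap I_-$ the two scalars are inverse to each other, by
the relation for $[E_i,F_i]$. So $\phi_f^{-1}\phi=\Ad(t)$ for some
$t\in T_0$.
\end{proof}

\subsection{The datum of a quotient}
Define $\kappa:Z_0\to L_0\times C$ by $\kappa(z)=(z^\ell,z^{-1})$, and
let $\varphi:L_0\times C\to L_0$ be the projection. Every closed
subgroup $\Sigma$ with $\kappa(Z_0)\subseteq\Sigma\subseteq L_0\times C$
gives an extension datum for $\Oc_0$. We write $A(I_+,I_-,\Sigma)$ for
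the corresponding Hopf algebra.

\begin{prop}\label{prop:param}
We have $\Ol\simeq A(I_+,I_-,L_0\times C)$. The quotients of $\Oe$ with
support $(I_+,I_-)$ are in bijection with the groups $\Sigma$ as above,
and the quotient attached to $\Sigma$ is $A(I_+,I_-,\Sigma)$.
\end{prop}

\begin{proof}
Put $A=A(I_+,I_-,L_0\times C)\subseteq\Oc_0\ot\Oc(C)$ and
$\widetilde L=(L_0\times C)/\kappa(Z_0)$. Since $C$ commutes with
$U_\epsilon(\lgot_0)$, the formula
$$\langle m(a),x\ot t\rangle=\langle a,xt\rangle\qquad
(x\in U_\epsilon(\lgot_0),\ t\in C)$$
defines a Hopf algebra map $m:\Ol\to\Oc_0\ot\Oc(C)$. Its image lies in
$A$, because $(xz)(tz^{-1})=xt$ for $z\in Z_0$. As $T=T_0C$, the
operators $xt$ span the image of $U_\epsilon(\lgot)$ in any
finite-dimensional module of type 1. So $m$ is injective.

The image of $m$ maps onto $\uu_0^*$. It contains the functions
$(g,t)\mapsto h(gt^\ell)$ for $h\in\Oc(L)$. For $i\notin I$, a highest
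weight vector of the simple module of highest weight $\varpi_i$ spans a
$U_\epsilon(\lgot)$-submodule on which $U_\epsilon(\lgot_0)$ acts
trivially. So the image also contains the functions
$(g,t)\mapsto\varpi_i(t)^{\pm1}$ for $i\notin I$. If $gt^\ell=1$ and
$\varpi_i(t)=1$ for all $i\notin I$, then $t\in T_0\cap C=Z_0$ and
$(g,t)=\kappa(t^{-1})$. Hence these functions embed $\widetilde L$ as a
closed subgroup of $L\times(\CC^\times)^{n-|I|}$, and they generate
$\Oc(\widetilde L)$. By Lemma \ref{lema:basic} $(a)$, $m$ is onto $A$.

By Theorem \ref{teo:AG}, the quotients with support $(I_+,I_-)$ are the
quotients of $\Ol$ through which $\Ol\to\uu_0^*$ factors. By Lemma
\ref{lema:basic} $(b)$, these are the restrictions of $A$ to the closed
subgroups $\Sigma/\kappa(Z_0)$ of $\widetilde L$.
\end{proof}

\subsection{Isomorphisms}
We can now solve the isomorphism problem.

\begin{theorem}\label{teo:iso}
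Let $A=A(I_+,I_-,\Sigma)$ and $A'=A(I_+',I_-',\Sigma')$ be arbitrary
Hopf algebra quotients of $\Oe$ and $\Oc_{\epsilon'}(G')$. Then
$A\simeq A'$ as Hopf algebras if and only if there exist a signed
isomorphism $f:G_0\to G_0'$, an element $t\in T_0$ and an isomorphism of
algebraic groups $\theta:\Sigma\to\Sigma'$ such that
$$\theta(\kappa(z))=\kappa'(f(z)),\qquad
\varphi'(\theta(e))=f\bigl(t\,\varphi(e)\,t^{-1}\bigr)$$
for all $z\in Z_0$ and $e\in\Sigma$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lema:model} and \ref{lema:lift}, Theorem
\ref{teo:general} applies to the models $\Oc_0$ and $\Oc_0'$. It remains
to note that every element of $T_0$ is an $\ell$-th power.
\end{proof}

\begin{cor}\label{cor:sigma}
Let $\sigma,\sigma':\Ga\to G$ be embeddings of an algebraic group. Then
$A_\sigma\simeq A_{\sigma'}$ if and only if there are $\tau\in\Aut\Ga$,
$f\in\Int(T)\rtimes D$ and a homomorphism of algebraic groups
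$\chi:\Ga\to Z(G)$ such that
$$\sigma'(\tau(x))=f(\sigma(x))\,\chi(x)^\ell\qquad\text{for all }x\in\Ga.$$
\end{cor}

\begin{proof}
Here $I_\pm=\{1,\dots,n\}$ and $C=Z_0=Z(G)$. A diagram automorphism
preserves the $q_i$, and $q_i\neq q_i^{-1}$, so all signs are $+1$. The
datum of $A_\sigma$ is isomorphic to $\Sigma=\Ga\times Z(G)$ with
$\kappa(z)=(1,z)$ and $\varphi(x,z)=\sigma(x)z^\ell$. The first
condition in Theorem \ref{teo:iso} says that
$\theta(x,z)=(\tau(x),\chi(x)^{-1}f(z))$. The second is then the stated
one.
\end{proof}

\begin{obs}\label{obs:compare}
$(a)$ The criterion in \cite[Thm.~4.14]{AG2} allows, in place of
$\chi^\ell$, 1-cocycles with values in a subgroup of $T$. That is too
many. Take $G=SL_3$, $\Ga=\ZZ/2$ and the embeddings given by
$\operatorname{diag}(-1,-1,1)$ and $\operatorname{diag}(-1,1,-1)$. They
satisfy that criterion, but not the one in Corollary \ref{cor:sigma}.
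Indeed, the duals of the two Hopf algebras are pointed, each with a
unique group-like of order 2. It commutes with $E_1$ in the first case,
and with neither $E_1$ nor $E_2$ in the second.

\smallbreak $(b)$ The Hopf center of $\Ol$ is $\Oc(\widetilde L)$, and
$\widetilde L$ is connected because $C/Z_0\simeq T/T_0$ is. For
$|I|<n$ it is therefore not the product of $L$ with a finite group, as
stated in \cite[\S3.2]{AG2}. This is why we use $\Sigma$ rather than the
subgroup data of \cite{AG1}.

\smallbreak $(c)$ The lifting property $(L)$ of \cite{AG2} can fail for
$\Ol\to\uu_0^*$. Take $G=SL_6$ and $I_\pm=\{1,2,4,5\}$, and let $f$ flip
the first component of $I$. By Theorem \ref{teo:general}, a lift would
give $\theta\in\Aut(L_0\times C)$ with $\theta\kappa=\kappa f$. Then $f$
would preserve $Z_0\cap C^\circ=\{(\zeta,\zeta^{-1}):\zeta^3=1\}$. But
$f$ inverts only the first coordinate.
\end{obs}

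\section{The bi-Galois objects of $\qe^*$}

From now on $H=\uu^*$ and $\hG=G\rtimes D$.

\subsection{The homomorphism $\hG\to\BiGal(H)$}
The group $D$ acts on $\Oe$. Let $\hO$ be the algebra $\Oe\ot\Oc(D)$
with the smash coproduct. It is a central extension of $H$ by $\hG$.
Its characters form $T\rtimes D$, and $\partial(t,d)=(t^\ell,d)$. As in
Lemma \ref{lema:model}, $\hO$ is a model with $Z=Z(G)$, and ${}^gz$ is
given by conjugation in $\hG$. By Lemma \ref{lema:lift}, every Hopf
algebra automorphism of $H$ is induced by conjugation by a character of
$\hO$.

Let $\rho:\hG\to\BiGal(H)$ be the homomorphism $g\mapsto[\hO_g]$. By
Lemma \ref{lema:fibers} its kernel is $Z(G)^\ell$. For a character $c$,
the map $\pi r_c$ identifies $\hO_{\partial c}$ with $H$, with one
coaction twisted by conjugation by $c$. So (B3) gives
\begin{equation}\label{eq:char}
R\text{ has a character}\iff[R]\in\rho(T\rtimes D).
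\end{equation}

Every bi-Galois object comes from a twisted automorphism $(\phi,J)$ of
$\uu$. Here $\phi$ is an algebra automorphism and $J$ is a twist
conjugating $\com$ to $(\phi\ot\phi)\com\phi^{-1}$. These pairs form an
algebraic group, and $\BiGal(H)$ is its quotient by the closed normal
subgroup of gauge transformations \cite[Prop.~3.1, Rem.~3.2]{DEN}. Thus
$\BiGal(H)$ is an algebraic group. Its identity component fixes the
class of every simple module, since it acts on modules through $\phi$.

By Chevalley's theorem, the condition that $\hO_g$ be isomorphic to the
object defined by $(\phi,J)$ is constructible. So the graph of $\rho$
is a constructible subgroup, hence closed. Therefore $\rho$ is a
homomorphism of algebraic groups.

\subsection{Graded bi-Galois objects}
Let $R$ be a bi-Galois object. Its coactions make it a $\uu$-bimodule
algebra, with actions $\lact$ and $\ract$. In particular
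\begin{align*}
E_k\lact(rr')&=(E_k\lact r)r'+(K_k\lact r)(E_k\lact r'),\\
F_k\lact(rr')&=(F_k\lact r)(K_k^{-1}\lact r')+r(F_k\lact r'),
\end{align*}
and the same formulas hold for $\ract$. For a finite-dimensional left
$\uu$-module $M$, consider the right module
$$\Phi(M)=\Hom_\uu(M,R)=R\,\square_HM^*.$$
By (B2), $\Phi$ is exact and takes simple modules to simple modules.
Moreover, multiplication in $R$ gives
$\Phi(M)\ot\Phi(M')\simeq\Phi(M\ot M')$.

Choose positive integers $m_1,\dots,m_n$. Grade $\uu$ by
$\deg E_i=m_i$, $\deg F_i=-m_i$ and $\deg K_i=0$. We say that $R$ is
\emph{graded} if it is a $\ZZ$-graded algebra and both actions are
homogeneous. For $\lambda\in\Lambda$, let $M(\lambda)$ be the Verma
module of $\uu$, generated by a vector $v_\lambda$ of degree 0 with
$E_iv_\lambda=0$ and $K_iv_\lambda=\epsilon^{(\alpha_i,\lambda)}v_\lambda$.
Let $V(\lambda)$ be its simple quotient. Every graded simple module is
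a shift of exactly one $V(\lambda)$. We say that $R$ \emph{fixes the
simples} if $\Phi(V(\lambda))\simeq V(\lambda)^*$ for all $\lambda$.

The next lemma is a graded analogue of the argument with Grothendieck
rings in \cite[\S2]{DEN}.

\begin{lema}\label{lema:gdim}
Let $R$ be graded.
\begin{enumerate}
\item[$(a)$] For every graded $M$, the spaces $\Phi(M)$ and $M^*$ have
the same graded dimension. The same holds with left and right exchanged.
\item[$(b)$] If distinct $Q$-degrees occurring in $\uu^-$ give distinct
$\ZZ$-degrees, then $R$ fixes the simples.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ The Grothendieck ring $\mathcal K$ of graded modules is free over
$\ZZ[t^{\pm1}]$ on the classes of the $V(\lambda)$. The graded character
of $V(\lambda)$ is $e^\lambda$ plus terms of negative degree in $t$.
Hence graded characters give an isomorphism
$\mathcal K\ot_{\ZZ[t^{\pm1}]}\QQ(t)\simeq\QQ(t)[\Lambda]$. The graded
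dimension of $\Phi(M)^*$ is additive and multiplicative in $M$, and
commutes with shifts. So it defines a $\QQ(t)$-algebra map
$\QQ(t)[\Lambda]\to\QQ(t)$. As $\ell$ is odd, the only $\ell$-th root
of 1 in $\QQ(t)$ is 1. So this map is the augmentation, which computes
the graded dimension of $M$. The proof for right modules is the same.

$(b)$ By $(a)$, $\Phi(V(\lambda))\simeq V(\mu)^*$ for some $\mu$ such
that $V(\lambda)$ and $V(\mu)$ have the same graded dimension. Let
$0\leq k<\ell$. By hypothesis, $V(\lambda)$ is non-zero in degree
$-km_i$ if and only if $F_i^kv_\lambda\neq0$ in $V(\lambda)$. This holds
if and only if $k$ is at most the residue of
$\langle\lambda,\alpha_i^\vee\rangle$ modulo $\ell$. Hence $\mu=\lambda$.
\end{proof}

\begin{prop}\label{prop:key}
A graded bi-Galois object that fixes the simples has a character.
\end{prop}

\begin{proof}
We reconstruct inside $R$ the Gauss decomposition of $H$. Say that
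$r\in R$ has weight $(\mu,\nu)\in\Lambda\times\Lambda$ if
$r\ract K_i=\epsilon^{(\alpha_i,\mu)}r$ and
$K_i\lact r=\epsilon^{(\alpha_i,\nu)}r$ for all $i$. Consider the graded
subalgebras
$$R^+=\{r:E_i\lact r=0\ \forall i\},\qquad
R^-=\{r:r\ract F_i=0\ \forall i\},\qquad R^0=R^+\cap R^-.$$
Note that $R^+$ is stable under $\ract$, and $R^-$ under $\lact$.

\smallbreak\noindent\emph{Step 1. $R^0$ lies in degree $0$ and has a
basis $(a_\lambda)_{\lambda\in\Lambda}$, with $a_\lambda$ of weight
$(\lambda,\lambda)$ and
$a_\lambda a_\mu\in\CC^\times a_{\lambda+\mu}$.}

Evaluation at the $v_\lambda$ identifies $R^+$ with
$\bigoplus_\lambda\Phi(M(\lambda))$. By Lemma \ref{lema:gdim} $(a)$,
$R^+$ lies in degrees $\geq0$, and each summand has a one-dimensional
component $\CC a_\lambda$ of degree 0. In the same way, $R^-$ lies in
degrees $\leq0$. The element $a_\lambda\ract F_i\in R^+$ has negative
degree, so it vanishes. Hence $R^0=\bigoplus_\lambda\CC a_\lambda$.

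Again by Lemma \ref{lema:gdim} $(a)$, the submodule $\Phi(V(\lambda))$
of $\Phi(M(\lambda))$ contains $a_\lambda$. It is isomorphic to
$V(\lambda)^*$, in which the vectors killed by all $F_i$ have weight
$\lambda$. So $a_\lambda$ has weight $(\lambda,\lambda)$.

The product of the maps corresponding to $a_\lambda$ and $a_\mu$ is a
non-zero element of degree 0 of $\Phi(M(\lambda)\ot M(\mu))$. It sends
$v_\lambda\ot v_\mu$ to $a_\lambda a_\mu$. The quotient of
$M(\lambda)\ot M(\mu)$ by the submodule generated by
$v_\lambda\ot v_\mu$ lies in negative degrees. By Lemma \ref{lema:gdim}
$(a)$, it has no non-zero map of degree 0 to $R$. Thus
$a_\lambda a_\mu\neq0$. As $a_0$ is a scalar, the $a_\lambda$ are
invertible in $R^0$.

\smallbreak Now define
$$x_i=a_{\varpi_i}^{-1}\,(a_{\varpi_i}\ract E_i)\in R^+,\qquad
y_i=(F_i\lact a_{\varpi_i})\,a_{\varpi_i}^{-1}\in R^-.$$
Then $x_i$ has degree $m_i$ and weight $(-\alpha_i,0)$, while $y_i$ has
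degree $-m_i$ and weight $(0,-\alpha_i)$. The relation for $[E_i,F_k]$
gives
\begin{equation}\label{eq:dual}
x_i\ract F_k=\delta_{ik},\qquad E_k\lact y_i=\delta_{ik}.
\end{equation}

\noindent\emph{Step 2. Put $c=\epsilon^{(\alpha_i,\lambda)}$ and
$\nu=(c-c^{-1})/(q_i-q_i^{-1})$. Then}
\begin{equation}\label{eq:rel}
F_i\lact a_\lambda=\nu\,y_ia_\lambda,\quad
a_\lambda x_i=c\,x_ia_\lambda,\quad
a_\lambda y_i=c\,y_ia_\lambda,\quad x_iy_j=y_jx_i.
\end{equation}

Both sides of the first equation lie in $R^-$, and $E_k$ sends both to
$\delta_{ik}\nu a_\lambda$. Their difference lies in $R^0$ and has
non-zero degree, so it vanishes. The third equation follows in the same
way, since $E_k$ sends both sides to $\delta_{ik}ca_\lambda$. For the
second, both sides lie in $R^+$, and $\ract F_k$ sends both to
$\delta_{ik}a_\lambda$.

Let $w=x_iy_j-y_jx_i$. The operator $E_k\lact$ sends both $x_iy_j$ and
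$y_jx_i$ to $\delta_{jk}x_i$. The operator $\ract F_k$ sends both to
$\delta_{ik}y_j$. So $w\in R^0$, and $w$ has weight
$(-\alpha_i,-\alpha_j)$. Suppose that $w\neq0$. Then
$\alpha_i\equiv\alpha_j\pmod{\ell P}$, and $w$ is a multiple of
$a_{-\alpha_j}$. In particular $w$ commutes with $a_{-\alpha_j}$. But by
the relations already proved, conjugation by $a_{-\alpha_j}$ multiplies
$w$ by $\epsilon^{-(\alpha_i+\alpha_j,\alpha_j)}=q_j^{-4}\neq1$. Hence
$w=0$.

\smallbreak\noindent\emph{Step 3. $R^0$ is commutative.}

For $k\neq i$ we have $F_k\lact a_{\varpi_i}=0$ by \eqref{eq:rel}.
Therefore
$$0=(F_k\lact a_{\varpi_i})\ract E_i=F_k\lact(a_{\varpi_i}x_i)
=a_{\varpi_i}(F_k\lact x_i),$$
and $F_k\lact x_i=0$. The invariants of $\lact$ are the scalars, and
$x_i$ is not a scalar. So $b_i=F_i\lact x_i$ is non-zero. We have
$b_i\ract F_k=F_i\lact\delta_{ik}=0$. We also have $E_k\lact b_i=0$,
because $x_i$ is killed by the $E_k$ and fixed by the $K_k$. Thus
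$b_i\in R^0$, and by its weight $b_i\in\CC^\times a_{-\alpha_i}$. Apply
$F_i\lact$ to $a_\lambda x_i=c\,x_ia_\lambda$. Using \eqref{eq:rel} we
get
$$\nu c\,y_ix_ia_\lambda+a_\lambda b_i=b_ia_\lambda+\nu c\,x_iy_ia_\lambda,$$
that is, $a_\lambda b_i=b_ia_\lambda$. So the $a_{-\alpha_i}$ are central
in $R^0$. The group $P/(Q+\ell P)$ is a quotient of odd order of $P/Q$,
hence cyclic. So $R^0$ is generated by central elements and one further
$a_\lambda$.

\smallbreak\noindent\emph{Step 4. $R$ is generated by $R^0$, the $x_i$
and the $y_i$.}

Let $S_x$ and $S_y$ be the subalgebras generated by the $x_i$ and by the
$y_i$. Their components of degree 0 are $\CC$. Let $\mathbf x$ be a word
in the $x_i$ and $h\in\uu^-$. By \eqref{eq:dual} and the Leibniz rule,
the component of degree 0 of $\mathbf x\ract h$ is the value of the
standard pairing between words and $\uu^-$, up to a non-zero factor
depending only on $\mathbf x$. Since $\uu^-$ is a Nichols algebra, no
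$h\neq0$ is orthogonal to all words. Hence $\dim S_x\geq\dim\uu^-$.
Likewise $\dim S_y\geq\dim\uu^+$.

Now $S_xa_\lambda\subseteq\Phi(M(\lambda))$, and the right side has
dimension $\dim\uu^-$. So $R^+=S_xR^0$, of dimension
$|\Lambda|\dim\uu^-$. Consider the multiplication map $R^+\ot S_y\to R$.
It commutes with the $E_k$, which act on the source as $K_k\ot E_k$. If
its kernel were non-zero, it would contain a non-zero vector killed by
all $E_k$. Such vectors lie in $R^+\ot(S_y\cap R^0)=R^+\ot1$, where the
map is injective. So the map is injective. Its source has dimension at
least $\dim\uu=\dim R$, so it is onto.

\smallbreak By Step 4 and \eqref{eq:rel}, the ideal generated by the
$x_i$ is nilpotent, since long words in the $x_i$ vanish for reasons of
degree. The same holds for the $y_i$. The quotient of $R$ by the sum of
these ideals is non-zero, and it is commutative by Steps 3 and 4. So it
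has a character.
\end{proof}

\subsection{The group $\BiGal(H)$}

\begin{theorem}\label{teo:bigal}
For every odd $\ell\geq3$, prime to $3$ in type $G_2$, the map $\rho$
induces an isomorphism of algebraic groups
$$\bigl(G/Z(G)^\ell\bigr)\rtimes D\simeq\BiGal(\qe^*).$$
\end{theorem}

\begin{proof}
We must show that $\rho$ is onto. Let $\xi:\CC^\times\to T$ be a
cocharacter with $\langle\alpha_i,\xi\rangle>0$ for all $i$, and put
$\theta_s=\Ad\xi(s)\in\Aut\uu$. Suppose that $[R]$ commutes with
$\rho(\xi(\CC^\times))$. Conjugation by $\rho(\xi(s)^\ell)$ twists both
actions on $R$ by $\theta_s^{\pm1}$. So for every $s$ there is an
algebra automorphism $\vartheta$ of $R$ such that
$$\vartheta(h\lact r\ract h')=\theta_s(h)\lact\vartheta(r)\ract\theta_s(h')
\qquad(h,h'\in\uu,\ r\in R).$$
The pairs $(s,\vartheta)$ form a closed subgroup of
$\CC^\times\times GL(R)$ that maps onto $\CC^\times$. It therefore has a
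cocharacter whose first component is $s\mapsto s^N$ with $N>0$. This
makes $R$ graded, with $m_i=N\langle\alpha_i,\xi\rangle$. From
Proposition \ref{prop:key} and \eqref{eq:char} we deduce two facts.
\begin{enumerate}
\item[$(i)$] The identity component of the centralizer of
$\rho(\xi(\CC^\times))$ lies in $\rho(T\rtimes D)$. Indeed, its elements
fix the simples.
\item[$(ii)$] The centralizer of $\rho(T)$ lies in $\rho(T\rtimes D)$.
Indeed, we may choose $\xi$ so that Lemma \ref{lema:gdim} $(b)$ applies.
\end{enumerate}

Let $\mathfrak a$ be the Lie algebra of $\BiGal(H)$. It is a $G$-module
containing $\g$, and $Z(G)^\ell$ acts trivially on it. By $(i)$, the
vectors of $\mathfrak a$ fixed by $\xi$ form $\operatorname{Lie}T$. So no
weight of $\mathfrak a/\g$ is orthogonal to $\xi$. By Weyl group
symmetry, no weight of $\mathfrak a/\g$ is orthogonal to any regular
cocharacter. Thus each such weight $\mu$ is non-zero, and the hyperplane
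$\mu^\perp$ is contained in the union of the root hyperplanes. This
means that $\mu$ is proportional to a root.

Suppose that $\mathfrak a\neq\g$. A non-zero $G$-module in which 0 is not
a weight has a minuscule weight $\mu\notin Q$. If $\mu$ is proportional
to a root $\alpha$, then $\langle\mu,\alpha^\vee\rangle=\pm1$, so
$2\mu=\pm\alpha\in Q$. On the other hand $\ell\mu\in Q$, because $\mu$
is trivial on $Z(G)^\ell$. As $\ell$ is odd, $\mu\in Q$, a
contradiction. Hence $\mathfrak a=\g$, and $\rho(G)$ is the identity
component of $\BiGal(H)$.

Finally, any $[R]$ acts on $\mathfrak a=\g$ by an automorphism, and
$\hG\to\Aut\g$ is onto. After multiplying $[R]$ by an element of
$\rho(\hG)$ we may assume that this automorphism is trivial. Then $[R]$
centralizes $\rho(G)$, and $[R]\in\rho(\hG)$ by $(ii)$.
\end{proof}

\begin{obs}
If $\gcd(\ell,|Z(G)|)=1$, the group above is $\Aut\g$. Otherwise it is a
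proper finite cover of $\Aut\g$. For instance, for $\mathfrak{sl}_3$ and
$\ell=3$ it is $SL_3\rtimes\ZZ/2$. In particular, the embedding of
$PSL_N$ in \cite[Thm.~1.1]{Bi} requires $\gcd(\ell,N)=1$.
\end{obs}

\section{All extensions, and infinite families}

\subsection{The classification}
An extension datum for $\hO$ consists of an algebraic group $\Sigma$, an
embedding $\kappa:Z(G)\to\Sigma$ and a homomorphism
$\varphi:\Sigma\to\hG$, such that
$$\varphi(\kappa(z))=z^\ell,\qquad
e\,\kappa(z)\,e^{-1}=\kappa\bigl(\varphi(e)z\varphi(e)^{-1}\bigr).$$
It induces an action $\overline\varphi$ of $\Ga=\Sigma/\kappa(Z(G))$ on
$\g$.

\begin{theorem}\label{teo:all}
Every central extension of $\qe^*$ by an algebraic group is isomorphic
to $A(\E)$ for an extension datum $\E$ for $\hO$. Two Hopf algebras
$A(\E)$ and $A(\E')$ are isomorphic if and only if there are
$c\in T\rtimes D$ and an isomorphism $\theta:\Sigma\to\Sigma'$ such that
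$$\theta\kappa=\kappa'\circ\Int(c),\qquad\varphi'\theta=\Int(c)\circ\varphi.$$
\end{theorem}

\begin{proof}
By Theorem \ref{teo:bigal} every bi-Galois object is isomorphic to a
fiber of $\hO$. So the first claim follows from Theorem \ref{teo:data}.
For the second, we have $\HZ(\uu^*)=\CC$ by Lemma \ref{lema:model}.
Apply Theorem \ref{teo:general}, with $\mathcal L$ the set of
conjugations by characters of $\hO$. A character $(t,d)$ acts on $\hG$
and on $Z(G)$ as $\Int(c)$, where $c=(t^\ell,d)$.
\end{proof}

\begin{cor}\label{cor:coprime}
Assume that $\gcd(\ell,|Z(G)|)=1$, and let $\Ga$ be an algebraic group.
Then every extension $1\to\Oc(\Ga)\to A\to\qe^*\to1$ is central. The
isomorphism classes of the Hopf algebras $A$ are in bijection with the
orbits of $\Aut\Ga\times(\Ad T\rtimes D)$ on $\Hom(\Ga,\Aut\g)$.
\end{cor}

\begin{proof}
The subalgebra $\Oc(\Ga)=A^{\co\pi}$ is stable under the left adjoint
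action of $A$. As it is commutative, this action factors through $H$.
For $a\in\Oc(\Ga)$, the element $h\cdot a$ is also left coinvariant.
Writing this out gives
$h_{(1)}\mathcal S(h_{(3)})\ot h_{(2)}\cdot a=1\ot h\cdot a$, or
equivalently
$$h_{(1)}\ot h_{(2)}\cdot a=h_{(2)}\ot h_{(1)}\cdot a\qquad(h\in H).$$
So the matrix coefficients of the $H$-module $\Oc(\Ga)$ are central in
$H^*=\uu$. They generate a commutative Hopf subalgebra, which is
cosemisimple because the characteristic is zero. Since $\uu$ is pointed,
it is spanned by central group-likes. These form the group
$(Q\cap\ell P)/\ell Q$, which is trivial by hypothesis. Hence the
adjoint action is trivial, and $\Oc(\Ga)$ is central.

The map $z\mapsto z^\ell$ is now a bijection of $Z(G)$, and
$\hG/Z(G)=\Aut\g$. So in any datum, $\Sigma$ is the fiber product of
$\overline\varphi:\Ga\to\Aut\g$ and $\hG\to\Aut\g$. Conversely, every
homomorphism $\Ga\to\Aut\g$ gives a datum in this way. The claim follows
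from Theorem \ref{teo:all}.
\end{proof}

\subsection{The number of parameters}
Let $\ell$ be arbitrary again. Let $(\Sigma,\kappa,\varphi)$ be a datum
for $\hO$ with $\Ga$ finite, and let $X\subseteq\Hom(\Sigma,\hG)$ be the
$G$-conjugacy class of $\varphi$. Each $\eta\in X$ gives a datum
$(\Sigma,\kappa,\eta)$, hence a Hopf algebra $A_\eta$ of dimension
$|\Ga|\,\ell^{\dim\g}$. If $\overline\varphi$ is trivial, then $X$ is a
point.

\begin{theorem}\label{teo:families}
Suppose that $\overline\varphi$ is non-trivial, and put
$$d=\dim\g-\dim\g^\Ga-\operatorname{rk}\g.$$
\begin{enumerate}
\item[$(a)$] The isomorphism class of $A_\eta$ is constant on the
$T$-orbits in $X$. Each isomorphism class contains only finitely many
orbits.
\item[$(b)$] We have $d>0$. Some dense open $T$-stable subset
$X'\subseteq X$ has a geometric quotient $X'/T$ of dimension $d$.
\item[$(c)$] The $A_\eta$ are neither semisimple nor pointed. For $\eta$
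in a dense open subset of $X$, the dual of $A_\eta$ is not pointed.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ This follows from Theorem \ref{teo:all}, since $D$ and
$\Aut\Sigma$ are finite.

$(b)$ The variety $X$ is irreducible, of dimension
$\dim\g-\dim\g^\Ga>0$. The kernel of the action of $G$ on $X$ is a
proper normal subgroup, hence finite. For a torus acting on an
irreducible variety, the generic stabilizer is the kernel of the action.
So generic $T$-orbits have dimension $\operatorname{rk}\g$. Rosenlicht's
theorem gives $X'$, with $\dim X'/T=d$.

The conjugacy class of $\overline\varphi$ is a subvariety of positive
dimension of the affine space $\operatorname{End}(\g)^{\Ga}$. So its
algebra of regular functions contains a non-trivial simple module for
$G/Z(G)$. Such a module has a non-zero vector of weight 0. Pulling it
back, we get a non-constant $T$-invariant function on $X$. Thus $T$ has
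no dense orbit, and $d>0$.

$(c)$ The quotient $\uu^*$ of $A_\eta$ is neither semisimple nor
pointed, so the same is true of $A_\eta$. If $A_\eta^*$ is pointed, then
every fiber of $A_\eta$ has a character. By \eqref{eq:char} this forces
$\eta(\Sigma)\subseteq T\rtimes D$, which is a closed condition on
$\eta$. Suppose that it held on all of $X$, and choose $e\in\Sigma$ with
$\varphi(e)\notin Z(G)$. The commutators $[g,\varphi(e)]$, $g\in G$,
would then generate a non-trivial connected normal subgroup of $G$
contained in $T$. This is impossible.
\end{proof}

\begin{obs}
Let $\gcd(\ell,|Z(G)|)=1$. By Corollary \ref{cor:coprime} and Theorem
\ref{teo:families}, the extensions of $\qe^*$ by a finite group $\Ga$
give either one Hopf algebra, namely $\Oc(\Ga)\ot\qe^*$, or uncountably
many. The second case occurs exactly when $\Ga$ has a non-trivial action
on $\g$. For example, let $\ZZ/2$ act by the Chevalley involution. We
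obtain a family of Hopf algebras of dimension $2\ell^{\dim\g}$ with as
many parameters as $\g$ has positive roots.
\end{obs}

\end{document}
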